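\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\stir}[2]{\genfrac\{\}{0pt}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Perfect cycles, perfect paths and the smallest\\ inducibility constant for hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{inducibility constant} $\lambda(H)$ of $H\subseteq\{0,1\}^d$ is the largest fraction, as $n\to\infty$, of $d$-dimensional subcubes that a subset of $\{0,1\}^n$ can meet in a copy of~$H$. A blowup of $H$ shows that $\lambda(H)\ge d!/d^d$. Goldwasser and Hansen conjectured that this is sharp for the perfect $2d$-cycle when $d\ge4$, and that a similar blowup is optimal for the perfect path when $d\ge 3$. Using unions of random blowups, we disprove the first conjecture for every $d\ge12$ and the second for every $d\ge10$. For large $d$, both constants lie between $0.46^d$ and $0.61^d$, while the conjectured values are $\eu^{-d+o(d)}$.

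We also prove that almost all $H$ do satisfy $\lambda(H)=d!/d^d$, and find their extremal sets for all $n\ge d^2$. Thus $d!/d^d$ is the smallest inducibility constant in every sufficiently large dimension.
\end{abstract}

\section{Introduction}\label{se:intro}

The \emph{hypercube} $Q_n$ has vertex set $\{0,1\}^n$, with each vertex $x$ joined to $x+e_1,\dots,x+e_n$. Here $e_i$ is the $i$-th unit vector and addition is modulo~$2$. Sets of vertices are called \emph{configurations}. A \emph{$d$-subcube} consists of all vertices that agree with a given vertex outside a given $d$-subset of $[n]:=\{1,\dots,n\}$. The elements of this subset are its \emph{flip coordinates}.

We study how often a fixed configuration $H\subseteq\{0,1\}^d$ can appear in a large one, using the notation of Bodn\'ar and Pikhurko~\cite{BP}. A $d$-subcube $K$ \emph{gives a copy} of $H$ in $S\subseteq\{0,1\}^n$ if some graph isomorphism from $K$ to $Q_d$ maps $S\cap K$ onto~$H$. We write $\Lambda(H,S)$ for the number of such subcubes and $\lambda(H,S)$ for their proportion among all $\binom nd2^{n-d}$ $d$-subcubes. The \emph{inducibility function} and the \emph{inducibility constant} of $H$ are
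\[
 \Lambda(H,n):=\max_{S\subseteq\{0,1\}^n}\Lambda(H,S)
 \qquad\mbox{and}\qquad
 \lambda(H):=\lim_{n\to\infty}\frac{\Lambda(H,n)}{\binom nd\,2^{n-d}}.
\]
By averaging, the last fraction is non-increasing in~$n$. These parameters were introduced by Goldwasser and Hansen~\cite{GH21,GH24} as counterparts of the graph inducibility of Pippenger and Golumbic~\cite{PG}.

The main source of lower bounds is the following construction. Given a partition $[n]=A_1\cup\dots\cup A_q$, let $\Sigma(x)\in\{0,1\}^q$ list the parities of the sums $\sum_{i\in A_r}x_i$ for $r\in[q]$. The \emph{blowup} of $T\subseteq\{0,1\}^q$ is $\Sigma^{-1}(T)$. It is \emph{balanced} if the part sizes differ by at most~$1$. In a blowup of $H$ itself, every subcube with one flip coordinate in each part gives a copy of~$H$. Hence, as observed in~\cite[Proposition~5]{GH21},
\begin{equation}\label{eq:general}
 \lambda(H)\ge \frac{d!}{d^d}\qquad\mbox{for every $H\subseteq\{0,1\}^d$}.
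\end{equation}
Blowups and their versions with other moduli are optimal in many cases~\cite{GH21,GH24,BP}. In particular, Bodn\'ar and Pikhurko~\cite{BP} proved by flag algebras that blowups of Hamming codes solve three instances of the related statistics problem of Alon, Axenovich and Goldwasser~\cite{AAG}.

The \emph{perfect path} $P_{d+1}\subseteq\{0,1\}^d$ consists of the vectors $e_1+\dots+e_i$ with $0\le i\le d$. The \emph{perfect cycle} $C_{2d}$ consists of these vectors and their antipodes, that is, of the $2d$ binary sequences that change value at most once. Goldwasser and Hansen~\cite[Conjectures~3 and~4]{GH21} conjectured that
\[
 \lambda(C_{2d})=\frac{d!}{d^d}\quad\mbox{for all $d\ge4$}
 \qquad\mbox{and}\qquad
 \lambda(P_{d+1})=\frac{d!}{(d+1)^{d-1}}\quad\mbox{for all $d\ge3$},
\]
where the second value comes from a balanced blowup of $C_{2d+2}$. They proved the first case of each conjecture, and a flag algebra computation of Baber reported in~\cite{GH21} supports the case of~$P_5$. They also report a result of Zongchen Chen which is a local form of the first conjecture: for each $d\ge4$, a vertex of $S$ lies in at most $(d!/d^d+o(1))\binom nd$ copies of~$C_{2d}$.

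We show that both conjectures are false.

\begin{theorem}\label{th:false}
We have $\lambda(C_{2d})>d!/d^d$ for every $d\ge12$, and $\lambda(P_{d+1})>d!/(d+1)^{d-1}$ for every $d\ge10$.
\end{theorem}

In fact, they fail by an exponential factor. Define
\[
 \beta:=\min_{u>0}\frac{\eu^u-1/2}{u}=2.155\ldots
\]

\begin{theorem}\label{th:bounds}
\begin{enumerate}
\item[(a)] Every non-empty $H\subseteq\{0,1\}^d$ satisfies $\lambda(H)\ge \beta^{-d}/(\eu\,|H|)$.
\item[(b)] If $d\ge3$ and $H\in\{C_{2d},P_{d+1}\}$, then $\lambda(H)\le 21\,d^{5/2}\,\eu^{-d/2}$.
\end{enumerate}
\end{theorem}

Thus, for perfect cycles and paths, $\lambda(H)^{1/d}$ is asymptotically between $1/\beta=0.463\ldots$ and $\eu^{-1/2}=0.606\ldots$, while the conjectures predict $1/\eu=0.367\ldots$.

Goldwasser and Hansen singled out the first conjecture because it would show that~\eqref{eq:general} is best possible for every $d\ge4$. To our knowledge, no configuration attaining~\eqref{eq:general} was known for any $d\ge5$. We show that, for large $d$, almost every configuration attains it.

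An \emph{embedding} of $Q_k$ into $Q_d$ is a map $z\mapsto p+z_1e_{r_1}+\dots+z_ke_{r_k}$, where $p\in\{0,1\}^d$ and $r_1,\dots,r_k\in[d]$ are distinct. For $2\le k\le d$, call $H\subseteq\{0,1\}^d$ \emph{$k$-rigid} if different embeddings $\psi$ of $Q_k$ have different preimages $\psi^{-1}(H)$.

\begin{theorem}\label{th:rigid}
Let $d$ be sufficiently large and let $H\subseteq\{0,1\}^d$ be $k$-rigid for some $k\le d^{1/4}$. Then, for every $n\ge d^2$,
\[
 \Lambda(H,n)=2^{n-d}\prod_{i=0}^{d-1}\left\lfloor\frac{n+i}{d}\right\rfloor,
\]
and the extremal configurations are exactly the balanced blowups of translates of~$H$.
\end{theorem}

\begin{corollary}\label{co:random}
For all sufficiently large $d$, a uniformly random $H\subseteq\{0,1\}^d$ satisfies $\lambda(H)=d!/d^d$ with probability at least $1-2^{-d/2}$. In particular, $\min_{H\subseteq\{0,1\}^d}\lambda(H)=d!/d^d$.
\end{corollary}

This is a hypercube analogue of the results of Fox, Huang and Lee~\cite{FHL} and of Yuster~\cite{Yuster} on the inducibility of almost all graphs. For graphs the best construction is an iterated blowup, whereas here iteration gains nothing.

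Our lower bounds start from the way blowups are analysed in~\cite{AAG,BP}, namely by recording which parts receive flip coordinates. There, one counts the subcubes whose flip coordinates are well spread. We look at the remaining subcubes. If $H$ is sparse, most of them avoid the blowup altogether, and this leaves room for further blowups. The resulting calculation is the one by which a random set gives the bound $1/\eu$ for a single vertex~\cite{GH21,AAG}, with each random point replaced by a random blowup. In the upper bounds, the use of disjoint sets of candidates goes back to~\cite{PG}. The idea that a small part of a random structure determines the roles of all other elements comes from~\cite{FHL,Yuster}; see also~\cite{FSW}.

\medskip\noindent\textbf{Organisation of the paper.} Section~\ref{se:lower} gives the construction and proves Theorems~\ref{th:false} and~\ref{th:bounds}(a). Theorem~\ref{th:bounds}(b) is proved in Section~\ref{se:upper}, and Theorem~\ref{th:rigid} and Corollary~\ref{co:random} in Section~\ref{se:rigid}. We list the questions left open in Section~\ref{se:conclude}.

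\section{Lower bounds}\label{se:lower}

We begin with a general way of superimposing configurations. For $S\subseteq\{0,1\}^n$, let $\mu_d(S)$ be the fraction of $d$-subcubes that intersect~$S$.

\begin{lemma}\label{lm:union}
Let $H\subseteq\{0,1\}^d$ be non-empty. Suppose that configurations $S_n\subseteq\{0,1\}^n$ satisfy $\lambda(H,S_n)\ge g-o(1)$ and $\mu_d(S_n)\to\mu>0$ as $n\to\infty$. Then
\[
 \lambda(H)\ge Ng\,(1-\mu)^{N-1}\qquad\mbox{for every integer $N\ge1$}.
\]
In particular, $\lambda(H)\ge g/(\eu\mu)$.
\end{lemma}

\begin{proof}
Take independent uniformly random automorphisms $\alpha_1,\dots,\alpha_N$ of $Q_n$ and let
\[
 S:=\alpha_1(S_n)\cup\dots\cup\alpha_N(S_n).
\]
Fix a $d$-subcube $K$. The automorphism group is transitive on $d$-subcubes, so the subcubes $\alpha_i^{-1}(K)$ are independent and uniformly distributed. For $i\in[N]$, consider the event that $K$ gives a copy of $H$ in $\alpha_i(S_n)$ and avoids $\alpha_l(S_n)$ for all $l\ne i$. It has probability $\lambda(H,S_n)(1-\mu_d(S_n))^{N-1}$, and it implies that $K$ gives a copy of $H$ in~$S$. These $N$ events are disjoint because $H\ne\emptyset$. Averaging over $K$ and letting $n\to\infty$ proves the first claim.

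For the second claim, take $N:=\lfloor1/\mu\rfloor$, so that $1/(N+1)<\mu\le1/N$. The function $x\mapsto Nx(1-x)^{N-1}$ increases on $[0,1/N]$. Thus its value at $\mu$ is at least its value at $1/(N+1)$, which is $(1+1/N)^{-N}>1/\eu$.
\end{proof}

Next, we compute $\mu$ when $S_n$ is a balanced blowup of a non-empty set $T\subseteq\{0,1\}^q$. Let $K$ be a random $d$-subcube and let $J\subseteq[q]$ index the parts that contain no flip coordinate of~$K$. As $n\to\infty$, the distribution of $J$ tends to that of the set of empty boxes when $d$ balls are thrown independently and uniformly into $q$ boxes. Let $Z(d,q)$ be the number of these empty boxes.

Condition on the flip coordinates of $K$. Then $\Sigma(K)$ is the subcube of $Q_q$ in which the coordinates in $J$ are fixed to uniformly random values and all others are free. So $K$ meets $S_n$ with probability $|T_J|\,2^{-|J|}$, where $T_J$ is the projection of $T$ to the coordinates in~$J$. Hence
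\begin{equation}\label{eq:mu}
 \mu=\E\left[\,|T_J|\,2^{-|J|}\,\right],
\end{equation}
where $J$ is now the set of empty boxes.

\begin{proof}[Proof of Theorem~\ref{th:bounds}(a)]
Let $S_n$ be a balanced blowup of $H$, so that we can take $g=d!/d^d$. Summing over the numbers of balls in the boxes, we see that $\E\,2^{-Z(d,d)}$ equals $g$ times the coefficient of $u^d$ in
\[
 \left(\frac12+u+\frac{u^2}{2!}+\frac{u^3}{3!}+\dots\right)^d=\left(\eu^u-\frac12\right)^d.
\]
All coefficients of this series are non-negative, so the coefficient of $u^d$ is at most~$\beta^d$. Now~\eqref{eq:mu} gives $\mu\le|H|\,g\,\beta^d$, and Lemma~\ref{lm:union} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:false}]
Let $S_n$ be a balanced blowup of $C_{2q}$, where $q:=d$ for the cycle and $q:=d+1$ for the path. Every facet of $Q_{d+1}$ meets $C_{2d+2}$ in a copy of $P_{d+1}$. So, in both cases, a subcube whose flip coordinates lie in $d$ different parts gives a required copy. Thus we can take $g=q!/q^d$, which is the conjectured value. By Lemma~\ref{lm:union} with $N=2$, it is enough to show that $\mu<1/2$.

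The projection of $C_{2q}$ to $j\ge1$ coordinates consists of the $2j$ sequences of length $j$ that change value at most once. Therefore $\mu=\E\,\phi(Z(d,q))$, where $\phi(0):=1$ and $\phi(j):=j\,2^{1-j}$ for $j\ge1$. Note that $\phi$ is non-increasing.

Throw $d+1$ balls into $q+1$ boxes. Remove the last ball together with its box, and throw any other balls from that box into the remaining boxes, independently and uniformly. This gives a uniform placement of $d$ balls into $q$ boxes, and the number of empty boxes has not increased. Hence $\E\,\phi(Z(d+1,q+1))\le\E\,\phi(Z(d,q))$. It remains to check the pairs $(d,q)=(12,12)$ and $(10,11)$.

In terms of Stirling numbers of the second kind, $Z(d,q)$ equals $j$ with probability $\frac{q!}{q^d}\cdot\frac1{j!}\stir{d}{q-j}$. So $\mu-1/2$ has the same sign as
\begin{equation}\label{eq:sign}
 \sum_{j\ge0}\frac{\phi(j)-1/2}{j!}\,\stir{d}{q-j}.
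\end{equation}
The terms with $j\ge7$ are non-positive, and the others can be read from Table~\ref{ta:1}. The terms with $j\le 6$ add up to
\[
 \frac{1+66+852.5}2+\frac{3712.5}4-\frac3{16}\cdot\frac{627396}{120}-\frac5{16}\cdot\frac{1323652}{720}<-166
\]
for $(d,q)=(12,12)$, and to
\[
 \frac{1+22.5}2+\frac{125}4-\frac3{16}\cdot\frac{22827}{120}-\frac5{16}\cdot\frac{42525}{720}<-11
\]
for $(d,q)=(10,11)$. Thus $\mu<1/2$ in both cases.
\end{proof}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|ccccccc}
$j$ & 0 & 1 & 2 & 3 & 4 & 5 & 6\\ \hline
$\phi(j)-1/2$ & $1/2$ & $1/2$ & $1/2$ & $1/4$ & $0$ & $-3/16$ & $-5/16$\\
$\stir{12}{12-j}$ & 1 & 66 & 1705 & 22275 & 159027 & 627396 & 1323652\\
$\stir{10}{11-j}$ & 0 & 1 & 45 & 750 & 5880 & 22827 & 42525
\end{tabular}
\caption{The values needed in~\eqref{eq:sign}.}\label{ta:1}
\end{table}

\section{Upper bounds}\label{se:upper}

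Here and in the next section, $\Ent$ denotes Shannon entropy with natural logarithms. We use only the chain rule, subadditivity, and the fact that a variable with at most $N$ values has entropy at most $\ln N$, with equality if it is uniform on $N$ values.

The idea is that a copy of a perfect path or cycle can be recovered cheaply from a face of about half its dimension.

\begin{proof}[Proof of Theorem~\ref{th:bounds}(b)]
Take $S\subseteq\{0,1\}^n$ with $\Lambda(H,S)>0$. For each subcube $K$ that gives a copy of $H$, fix a vertex $y_0\in K$ and an ordering $u_1,\dots,u_d$ of its flip coordinates such that the map $z\mapsto y_0+\sum_i z_ie_{u_i}$ sends $H$ onto $S\cap K$. Put $y_i:=y_0+e_{u_1}+\dots+e_{u_i}$. Then $y_0,\dots,y_d\in S$. Also, $y_l+e_{u_i}\notin S$ whenever $1\le l\le i-2$, since the corresponding sequence in $\{0,1\}^d$ changes value at least twice.

For $2\le i\le d$, define
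\[
 N_i:=\{v\in[n]: y_{i-1}+e_v\in S\mbox{ and }y_l+e_v\notin S\mbox{ for all }1\le l\le i-2\}.
\]
These sets are pairwise disjoint, $u_i\in N_i$, and $N_i$ is determined by $y_0,u_1,\dots,u_{i-1}$.

Let $j:=\lfloor(d-1)/2\rfloor$. Choose, independently and uniformly, a subcube $K$ as above and a $j$-subset $J$ of $\{2,\dots,d\}$. Let $G$ be the $(d-j)$-subcube through $y_0$ with flip coordinates $\{u_i:i\notin J\}$.

We reveal the pair $(K,J)$ in stages. First reveal $G$. Next reveal $y_0$, which is one of at most $2d$ points of $S\cap G$, and $u_1$, which is one of at most $d$ flip coordinates of~$G$. Then reveal $u_2,\dots,u_d$ in order. When we reach $u_i$, the set $N_i$ is known. If it contains a flip coordinate of $G$, then this coordinate is $u_i$ and $i\notin J$, so no information is needed. Otherwise $i\in J$, and there are at most $|N_i|$ options for~$u_i$. By the chain rule,
\[
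 \ln\left(\Lambda(H,S)\binom{d-1}{j}\right)\le \ln\left(\binom{n}{d-j}2^{n-d+j}\right)+\ln(2d^2)+\E\sum_{i\in J}\ln|N_i|.
\]
Since $J$ is independent of $K$ and $\sum_{i=2}^d|N_i|\le n$, the last term is at most $j\ln\frac n{d-1}$ by concavity. Rearranging and letting $n\to\infty$, we get
\[
 \lambda(H)\le 2d^2\cdot\frac{d}{d-j}\cdot j!\left(\frac2{d-1}\right)^j\le 4d^2\,\frac{j!}{j^j}.
\]
Finally, $j!\le\eu\sqrt j\,(j/\eu)^j$ and $d/2-1\le j\le d/2$. So the right-hand side is at most $2\sqrt2\,\eu^2d^{5/2}\eu^{-d/2}<21\,d^{5/2}\eu^{-d/2}$.
\end{proof}

\section{Inducibility function for rigid configurations}\label{se:rigid}

In this section we prove Theorem~\ref{th:rigid}. Each vertex of $Q_n$ will choose its own partition of $[n]$ by a majority vote. We show that very few copies of $H$ disagree with these partitions, and then charge them to subcubes that agree with a partition but fail to give a copy.

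Let $d$, $k$, $H$ and $n$ be as in the theorem and fix $S\subseteq\{0,1\}^n$. Put
\[
 a:=\frac nd,\qquad \tau:=\prod_{i=0}^{d-1}\left\lfloor\frac{n+i}d\right\rfloor,\qquad
 M:=\lfloor d^{1/3}\rfloor,\qquad m:=kM,\qquad \varepsilon:=2^{-M/2}.
\]
Both $k\ln d$ and $m^2/d$ are $o(M)$ as $d\to\infty$. The number $\tau$ is the largest product of $d$ non-negative integers with sum $n$, and only nearly equal factors attain it. Its factors have the form $a(1+\delta_i)$ with $|\delta_i|\le1/d$ and $\sum_i\delta_i=0$. Since $\ln(1+\delta_i)\ge\delta_i-\delta_i^2$, we have
\begin{equation}\label{eq:tau}
 \tau\ge a^d/2.
\end{equation}

Call a $d$-subcube $K$ \emph{good} if it gives a copy of $H$ in~$S$. An automorphism $\alpha$ of $Q_d$ that preserves $H$ satisfies $\alpha\circ\psi=\psi$ for all embeddings $\psi$ of $Q_k$, so it is the identity. Thus a good subcube $K$ has a unique isomorphism $f_K:K\to Q_d$ with $f_K(S\cap K)=H$. The \emph{position} of a vertex $y$ in $K$ is $f_K(y)$. The \emph{role} of a flip coordinate $u$ in $K$ is the index $r\in[d]$ such that $f_K(y+e_u)=f_K(y)+e_r$ for all $y\in K$. Applying rigidity to the common $k$-subcubes of two good subcubes, we obtain the following property.
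\begin{itemize}
\item[$(\star)$] If two good subcubes through $y$ share at least $k$ flip coordinates, then $y$ has the same position in both, and each shared flip coordinate has the same role in both.
\end{itemize}

For a family $\mathcal G$ of good subcubes through a common vertex and a set $F\subseteq[n]$, let $\eta(\mathcal G,F)\,n^k$ be the number of sequences of $k$ distinct elements of $[n]\setminus F$ that are all flip coordinates of a single member of~$\mathcal G$.

\begin{lemma}\label{lm:count}
Let $F\subseteq[n]$ with $|F|\le k+1$. Let $\mathcal G$ be a family of good subcubes through a vertex $y$, each of which has all elements of $F$ among its flip coordinates. Then
\[
 |\mathcal G|\le 2^{M/4}\,\eta(\mathcal G,F)^M\,a^{d-|F|}.
\]
\end{lemma}

\begin{proof}
Assume that $\mathcal G\ne\emptyset$, and write $\eta:=\eta(\mathcal G,F)$ and $\ell:=d-|F|$. Take a uniformly random $K\in\mathcal G$ and a uniformly random ordering $X_1,\dots,X_\ell$ of its flip coordinates outside~$F$. Let $X$ be the sequence $(X_1,\dots,X_m)$ and let $Y$ be the set $\{X_{m+1},\dots,X_\ell\}$. The pair $(X,Y)$ is uniform on $|\mathcal G|\,\ell!/(\ell-m)!$ values. Splitting $X$ into $M$ blocks of length $k$, we get $\Ent(X)\le M\ln(\eta n^k)$.

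For $r\in[d]$, let $B_r$ be the set of coordinates that have role $r$ in some good subcube through $y$ whose flip coordinates include $X_1,\dots,X_k$. These sets depend only on $X_1,\dots,X_k$, and they are pairwise disjoint by~$(\star)$. So $X$ determines the roles in $K$ of the elements of $F\cup\{X_1,\dots,X_m\}$, and hence the set $R$ of roles of the elements of~$Y$. Since $Y$ consists of one element from each $B_r$ with $r\in R$, we have
\[
 \Ent(Y\,|\,X)\le\E\sum_{r\in R}\ln|B_r|.
\]
Given $K$ and $X_1,\dots,X_k$, the set $R$ is a uniformly random $(\ell-m)$-subset of a fixed set of $\ell-k$ roles. As $\sum_r|B_r|\le n$, concavity gives $\Ent(Y\,|\,X)\le(\ell-m)\ln\frac n{\ell-k}$.

Adding the two entropy bounds and using $\ell!/(\ell-m)!\ge(\ell-m)^m$, we conclude that
\[
 |\mathcal G|\le\eta^Ma^\ell\left(\frac d{\ell-m}\right)^m\left(\frac d{\ell-k}\right)^{\ell-m}.
\]
The product of the last two factors is $\exp(O(m^2/d+k))$, which is at most $2^{M/4}$.
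\end{proof}

Now we define the partitions. Fix a vertex $y$ of $Q_n$. For $p\in\{0,1\}^d$, let $\mathcal G_p$ consist of the good subcubes in which $y$ has position~$p$. For $u\in[n]$ and $r\in[d]$, let $\mathcal G_{u,r}$ consist of the good subcubes through $y$ in which $u$ is a flip coordinate with role~$r$. By~$(\star)$,
\begin{equation}\label{eq:sum}
 \sum_{p}\eta(\mathcal G_p,\emptyset)\le1\qquad\mbox{and}\qquad\sum_{r}\eta(\mathcal G_{u,r},\{u\})\le1\quad\mbox{for each $u$}.
\end{equation}
Let $\pi(y)$ be a value of $p$ with the largest term in the first sum, and let $\rho_y(u)$ be a value of $r$ with the largest term in the second. The sets $A_r(y):=\{u\in[n]:\rho_y(u)=r\}$, for $r\in[d]$, are the \emph{parts at~$y$}.

A good subcube through $y$ is \emph{regular at $y$} if $y$ has position $\pi(y)$ in it and every flip coordinate $u$ has role $\rho_y(u)$. Otherwise it is \emph{irregular at~$y$}. A subcube that is regular at $y$ has one flip coordinate in each part at~$y$. So the number $\reg(y)$ of such subcubes satisfies
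\begin{equation}\label{eq:reg}
 \reg(y)\le\prod_{r=1}^d|A_r(y)|\le\tau.
\end{equation}

A subcube $G$ with $1\le\dim G\le k$ is \emph{light} if it lies in at most $\varepsilon a^{d-\dim G}$ good subcubes. Note that this notion does not refer to any particular vertex of~$G$.

\begin{lemma}\label{lm:light}
Let $G$ be a subcube through $y$ with $1\le\dim G\le k$. If no good subcube containing $G$ is regular at $y$, then $G$ is light.
\end{lemma}

\begin{proof}
Let $F$ be the set of flip coordinates of $G$ and let $j:=|F|$. In each sum in~\eqref{eq:sum}, every term other than the chosen one is at most $1/2$. So the $M$-th powers of these terms add up to at most $2^{1-M}$.

Apply Lemma~\ref{lm:count} to the members of $\mathcal G_p$ that contain $G$, for each $p\ne\pi(y)$. Since $\eta$ does not increase when the family shrinks or the set $F$ grows, at most $2^{1-3M/4}a^{d-j}$ good subcubes contain $G$ and give $y$ a position other than~$\pi(y)$. Similarly, for each $u\in[n]$, the lemma applied with the set $F\cup\{u\}$ shows that at most $2^{1-3M/4}a^{d-|F\cup\{u\}|}$ good subcubes contain $G$ and give $u$ a role other than~$\rho_y(u)$. The total is at most
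\[
 2^{1-3M/4}\left(a^{d-j}+j\,a^{d-j}+n\,a^{d-j-1}\right)=2^{1-3M/4}(1+j+d)\,a^{d-j}\le\varepsilon a^{d-j}.\qedhere
\]
\end{proof}

A \emph{flaw} is a pair $(y,G)$, where $G$ is a light subcube through $y$ whose flip coordinates lie in different parts at~$y$. The next two lemmas show that irregular subcubes contain flaws, and that flaws reduce the number of regular subcubes.

\begin{lemma}\label{lm:flaw}
If a good subcube $K$ is irregular at $x$, then there is a flaw $(y,G)$ such that $G\subseteq K$ and $y$ is within distance $k$ of~$x$.
\end{lemma}

\begin{proof}
Suppose first that the flip coordinates of $K$ meet at least $k$ parts at~$x$. Choose $k$ of them from different parts, including some $u$ whose role in $K$ is not $\rho_x(u)$ if there is one. Let $G$ be the subcube through $x$ with these flip coordinates. By~$(\star)$, every good subcube containing $G$ is irregular at~$x$. So $(x,G)$ is a flaw by Lemma~\ref{lm:light}.

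Otherwise, as $d\ge k^2$, some part at $x$ contains a set $U$ of $k$ flip coordinates of~$K$. Let $L\subseteq K$ be the subcube through $x$ with flip coordinates~$U$. It suffices to find a flaw $(y,G)$ with $G\subseteq L$, so suppose that there is none.

We claim that $U$ lies in a single part at every vertex of~$L$. This holds at $x$. Suppose that it holds at $y\in L$, and let $u\in U$. For $v\in U\setminus\{u\}$, the $2$-subcube through $y$ with flip coordinates $u,v$ lies in no subcube that is regular at $y$, so it is light. It contains $y+e_u$ and does not form a flaw with this vertex. Hence $u$ and $v$ lie in the same part at $y+e_u$. The claim follows since $L$ is connected.

Now let $y\in L$ and $u\in U$. The edge $\{y,y+e_u\}$ is not light, as otherwise it would form a flaw with~$y$. By Lemma~\ref{lm:light}, it lies in a subcube that is regular at~$y$. Thus $y+e_u\in S$ if and only if $\pi(y)+e_{\rho_y(u)}\in H$. By the claim, this condition does not depend on $u\in U$. Therefore $S\cap L$ is invariant under adding $e_u+e_v$, for any distinct $u,v\in U$. Applying $f_K$, we obtain two different embeddings of $Q_k$ with the same preimage of $H$, contrary to rigidity.
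\end{proof}

\begin{lemma}\label{lm:cost}
For every vertex $y$ of $Q_n$,
\[
 \sum_{G:\ (y,G)\text{ is a flaw}}a^{d-\dim G}\le 4^{k+2}(d+1)^k\,\bigl(\tau-\reg(y)\bigr).
\]
\end{lemma}

\begin{proof}
Write $|A_r(y)|=b_ra$, so that $\sum_rb_r=d$. If $\prod_rb_r<1/4$, then $\tau-\reg(y)\ge a^d/4$ by~\eqref{eq:tau} and~\eqref{eq:reg}. The left-hand side is at most $\sum_{j=1}^kn^ja^{d-j}\le(d+1)^ka^d$, so we are done in this case.

Suppose that $\prod_rb_r\ge1/4$. The numbers $b_r\eu^{1-b_r}$ are at most $1$ and their product is $\prod_rb_r$, so each of them is at least $1/4$. Hence $b_r\le4$ for all~$r$.

Call a $d$-subcube through $y$ \emph{missing} if it has one flip coordinate in each part at $y$ but is not good. There are at most $\tau-\reg(y)$ missing subcubes. If $(y,G)$ is a flaw with $\dim G=j$, then the number of missing subcubes containing $G$ is at least
\[
 \frac{a^d/4}{(4a)^j}-\varepsilon a^{d-j}\ge4^{-k-2}a^{d-j}.
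\]
Each missing subcube contains at most $(d+1)^k$ subcubes through $y$ of dimension at most~$k$. The lemma follows by double counting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
A balanced blowup of a translate of $H$ has at least $2^{n-d}\tau$ good subcubes. For the upper bound, let $I$ be the number of pairs $(K,x)$ such that $K$ is a good subcube that is irregular at~$x$, and let
\[
 \Delta:=\sum_{y\in\{0,1\}^n}\bigl(\tau-\reg(y)\bigr).
\]
All terms of this sum are non-negative by~\eqref{eq:reg}.

Assign to each pair $(K,x)$ a flaw $(y,G)$ given by Lemma~\ref{lm:flaw}. For a fixed flaw, there are at most $\varepsilon a^{d-\dim G}$ choices of $K$, and then at most $(d+1)^k$ choices of $x\in K$. Thus, by Lemma~\ref{lm:cost},
\[
 I\le\varepsilon\,4^{k+2}(d+1)^{2k}\,\Delta\le\Delta/2.
\]
Counting good subcubes through each vertex, we obtain
\[
 2^d\,\Lambda(H,S)=2^n\tau-\Delta+I\le2^n\tau-\Delta/2.
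\]
This proves that $\Lambda(H,n)=2^{n-d}\tau$.

If $S$ is extremal, then $\Delta=I=0$. So every good subcube is regular at all its vertices. Also, the partition at each vertex $y$ is balanced, and a $d$-subcube through $y$ is good exactly when it has one flip coordinate in each part at~$y$.

Let $y':=y+e_u$ and consider the good subcubes containing the edge $\{y,y'\}$. There is at least one, so $\rho_{y'}(u)=\rho_y(u)$ and $\pi(y')=\pi(y)+e_{\rho_y(u)}$. A coordinate $v\ne u$ is a flip coordinate of one of them if and only if $\rho_y(v)\ne\rho_y(u)$, and likewise if and only if $\rho_{y'}(v)\ne\rho_{y'}(u)$. In that case, its role there equals both $\rho_y(v)$ and $\rho_{y'}(v)$. Hence $\rho_{y'}=\rho_y$.

So all vertices have the same balanced partition, and $\pi(y)=\pi(0)+\Sigma(y)$ for all~$y$. Since $y\in S$ if and only if $\pi(y)\in H$, the set $S$ is the blowup of $H+\pi(0)$.
\end{proof}

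\begin{proof}[Proof of Corollary~\ref{co:random}]
Let $k:=\lceil\log_2d\rceil+4$ and let $\psi\ne\psi'$ be embeddings of $Q_k$ into~$Q_d$. They are affine maps over the field with two elements, so $\psi(z)\ne\psi'(z)$ for at least $2^{k-1}\ge8d$ points~$z$. Each of the corresponding pairs $\{\psi(z),\psi'(z)\}$ meets at most two others, so we can choose at least $8d/3$ disjoint pairs among them. Thus a random $H$ has the same preimage under $\psi$ and $\psi'$ with probability at most $2^{-8d/3}$.

There are at most $2^dd^k$ embeddings. Hence $H$ fails to be $k$-rigid with probability at most $2^{-2d/3+o(d)}\le2^{-d/2}$. If $H$ is $k$-rigid, then Theorem~\ref{th:rigid} gives $\lambda(H)=d!/d^d$. The last claim now follows from~\eqref{eq:general}.
\end{proof}

\section{Concluding Remarks}\label{se:conclude}

Theorem~\ref{th:false} does not decide the conjectured formulas for $C_{2d}$ with $5\le d\le11$, or for $P_{d+1}$ with $4\le d\le9$. Our construction needs a blowup that avoids more than half of all $d$-subcubes, so the formulas may well hold for the smallest of these values.

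We also do not know the exponential growth rate of $\lambda(C_{2d})$ or $\lambda(P_{d+1})$. By Lemma~\ref{lm:union} and the trivial inequality $\mu_d(S)\le1$, the constant $\lambda(H)$ of a non-empty $H$ is within a factor of $\eu$ of the supremum of $g/\mu$ over all sequences $S_n$ as in that lemma. Is $1/\beta$ the correct base for perfect cycles and paths? Equivalently, does a single blowup maximise this ratio up to a subexponential factor?

Finally, it would be interesting to know how sparse a configuration attaining~\eqref{eq:general} can be. The variable $Z(d,d)$ has mean $(1/\eu+o(1))d$ and changes by at most $1$ when one ball is moved. So, for fixed $\delta>0$, the bounded differences inequality shows that it exceeds $(1/\eu-\delta/2)d$ except with exponentially small probability. By~\eqref{eq:mu} and Lemma~\ref{lm:union}, every $H$ with $1\le|H|\le2^{(1/\eu-\delta)d}$ then beats~\eqref{eq:general} by an exponential factor. Does a random configuration with $2^{(1/\eu+\delta)d}$ vertices satisfy $\lambda(H)=d!/d^d$ with high probability?

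\end{document}
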